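# Force-corrected order parameters for supercooled liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Structural order parameters for supercooled liquids are ranked by their Pearson correlation ρ with the long-time propensity. We derive a correction that provably raises this correlation and is fitted without propensity data. It removes from an order parameter its projection on a descriptor built from instantaneous forces. If κ is the static correlation between the two, the corrected correlation is at least (ρ − κε)/√(1 − κ²). For the Kob-Andersen mixture with a Langevin thermostat of any nonzero strength, we bound the error by equilibrium averages. For bond breaking this bound falls as s^(−1/2), where s is the width of the observation window. For Newtonian dynamics, the error is bounded by a correlation function of short trajectories. The correction applies to the time-lagged autoencoder and to supervised predictors alike, and we determine the largest gain that the bounds can guarantee. The work is analytical, and no simulations are reported.

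---

A liquid cooled toward its glass transition slows down by many orders of magnitude while its pair structure hardly changes. The slowing is uneven in space, with mobile and immobile regions existing side by side [1]. How much of this pattern can be read from one configuration is a central question of the field.

The propensity makes the question quantitative [2]. It is the mobility of a particle averaged over trajectories that start from the same positions with fresh thermal velocities. A structural order parameter is judged by its Pearson correlation with this average.

Machine learning has steadily raised that correlation. Supervised approaches include graph networks [3,4], linear regression [5], and networks fed with inherent structures [6]. Alkemade, Smallenburg, and Filion rivaled or exceeded these by evaluating descriptors on cage-averaged positions [7]. Among unsupervised approaches, Qiu, Jang, Huang, and Yethiraj found that a time-lagged autoencoder (TAE), trained at a lag far below the relaxation time τ, competes with supervised models [8]. More recent order parameters use richer autoencoder inputs [9] or a weighted local entropy [10]. All these comparisons are numerical. In particular, Refs. [6,7] indicate that removing thermal motion helps, but we know of no guarantee that it does.

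In this work we prove such a guarantee for a correction that needs no quench, cage simulation, or propensity label. The result is relative: given an order parameter that remains predictive at sufficiently long times, we construct one with a strictly larger correlation. The starting point can be the TAE or whichever predictor currently performs best.

We consider the Kob-Andersen Lennard-Jones mixture [11] in a periodic box, with a smoothly truncated potential $U$, unit masses, and $k_B=1$. The $3N$ positions and velocities obey

$$dx=v\,dt,\qquad dv=F\,dt-\gamma v\,dt+\sqrt{2\gamma T}\,dW,\qquad F=-\nabla U. \tag{1}$$

The case $\gamma=0$ is the Newtonian dynamics of Ref. [8]. Brackets denote canonical averages, and $\|f\|=\langle f^2\rangle^{1/2}$.

The bond-breaking propensity of a tagged particle $i$ is

$$p(t)=\Big\langle \sum_{j\ne i} w_j(0)\,b_j(t)\;\Big|\;x(0)\Big\rangle ,\qquad w_j=\frac{\mathbf 1[r_{ij}<1.4\sigma_{ij}]}{n},\qquad b_j=\mathbf 1[r_{ij}<1.8\sigma_{ij}], \tag{2}$$

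where $n$ counts the neighbors within $1.4\sigma_{ij}$. Our target is its average over a window of width $s$,

$$P=\frac1s\int_0^s p(t+u)\,du,$$

with standard deviation $\sigma_P$. An order parameter $\lambda(x)$ has zero mean and unit variance, and its sign is chosen so that $\rho=\langle\lambda P\rangle/\sigma_P>0$.

The first step is to identify, from short trajectories, structural fluctuations that cannot matter at long times. Let $B=\sum_j\langle b_j^2\rangle$ be the mean number of particles within the outer cutoff.

**Theorem 1.** *For any stationary dynamics, any $t\ge0$, and any square-integrable $h(x)$ of zero mean,*

$$|\langle hP\rangle|\le\sqrt{B\,Q_s(h)},\qquad Q_s(h)=\sum_j\Big\langle\Big[\frac1s\int_0^s h(u)w_j(u)\,du\Big]^2\Big\rangle. \tag{3}$$

The bound is independent of $t$, and $Q_s$ can be measured on trajectories of length $s$. The proof uses time averaging in the manner of Mazur [12]. All proofs are in the Supplementary Material (SM).

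The forces supply functions with small $Q_s$. Call a $3N$-component field $A(x)$ *admissible* if it is twice continuously differentiable and vanishes near every surface $r_{ij}=1.4\sigma_{ij}$. Define

$$h_A=F\cdot A+T\,\nabla\cdot A . \tag{4}$$

Such zero-mean functions are known as control variates for equilibrium averages [13]. Here we show that they are also nearly uncorrelated with the long-time propensity. Let $S$ be the symmetric part of $\nabla A$, with Frobenius norm $|S|$, and set

$$K_0^2=\sum_j\langle w_j^2|A|^2\rangle,\qquad K_1^2=\sum_j\langle w_j^2|S|^2\rangle .$$

**Theorem 2.** *For every $T>0$, $\gamma\ge0$, and admissible $A$,*

$$\sqrt{Q_s(h_A)}\le \frac{2\sqrt T\,K_0}{s}+\sqrt{\frac{2\gamma T}{s}}\,K_0+\frac{\sqrt2\,T K_1}{\sqrt{\max(1,\gamma s)}}. \tag{5}$$

*In particular, if $\gamma s\ge1$, then $Q_s(h_A)\le C^2/s$, where*

$$C=(2+\sqrt2)\sqrt{\gamma T}\,K_0+\sqrt{2/\gamma}\;TK_1 .$$

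No assumption is made about ergodicity, harmonicity, or cages. The constants are static averages that contain neither $t$ nor $\tau$. If $A$ is local, they involve only the surroundings of the tagged particle.

Subtracting such a function from an order parameter lowers its variance while nearly preserving its covariance with $P$. Write

$$\kappa=\frac{\langle\lambda h\rangle}{\|h\|},\qquad \varepsilon=\frac{\sqrt{B\,Q_s(h)}}{\|h\|\,\sigma_P}.$$

**Theorem 3.** *Suppose $0<\kappa<1$. The corrected order parameter*

$$\lambda'=\frac{\lambda-\kappa\,h/\|h\|}{\sqrt{1-\kappa^2}} \tag{6}$$

*has Pearson correlation*

$$\rho'\ge\frac{\rho-\kappa\varepsilon}{\sqrt{1-\kappa^2}}, \tag{7}$$

*which exceeds $\rho$ if $\varepsilon\le\rho\kappa/2$. Under the weaker condition $\varepsilon<\rho\kappa$, a different coefficient of $h$ gives a correlation of at least*

$$\Big[\rho^2+\frac{(\rho\kappa-\varepsilon)^2}{1-\kappa^2}\Big]^{1/2}>\rho. \tag{8}$$

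Equation (6) is an ordinary regression residual, computed from equilibrium snapshots alone. The same $\lambda'$ serves for all $t$.

For the TAE, and for any other smooth order parameter, the correction is explicit. Let $\Theta\ge0$ be a smooth factor that vanishes near the surfaces $r_{ij}=1.4\sigma_{ij}$ and equals one outside thin shells around them. The choice $A=-\Theta\nabla\lambda$ gives

$$h=-\Theta\,(F\cdot\nabla\lambda+T\nabla^2\lambda)-T\,\nabla\Theta\cdot\nabla\lambda,\qquad \langle\lambda h\rangle=T\langle\Theta|\nabla\lambda|^2\rangle>0. \tag{9}$$

Combining the three theorems gives our main result.

**Corollary.** *Let $\lambda$ be any smooth order parameter, let $h$ be given by Eq. (9), and let $\gamma s\ge1$. If*

$$\langle\lambda P\rangle\ \ge\ \frac{2C\sqrt B}{\langle\lambda h\rangle\,\sqrt s}, \tag{10}$$

*then $\rho'>\rho$, and*

$$\frac{\rho'}{\rho}\ \ge\ \frac{1}{\sqrt{1-\kappa^2}}\left[1-\frac{\kappa\,C\sqrt B}{\|h\|\,\langle\lambda P\rangle\sqrt s}\right]. \tag{11}$$

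*For Newtonian dynamics the same statements hold with $C/\sqrt s$ replaced by $\sqrt{Q_s(h)}$.*

Condition (10) asks only that $\lambda$ still be predictive at sufficiently long times, which is the kind of behavior reported for the TAE [8]. With a thermostat, no trajectory is needed to evaluate its right side, so $s$ can be a fixed fraction of $\tau$. If $\tau$ grows while the static averages and $\langle\lambda P\rangle$ remain of order one, the bracket in Eq. (11) tends to one. The thermostat may be very weak, since the right side of Eq. (5) vanishes whenever $\gamma$ stays bounded and $\gamma s\to\infty$.

The window is not essential to the conclusion. Both $\lambda$ and $\lambda'$ have unit variance, so $\rho'>\rho$ means $\int_0^s\langle(\lambda'-\lambda)\,p(t+u)\rangle\,du>0$. Hence $\lambda'$ also has the larger correlation with the unaveraged propensity on a set of times of positive length inside the window.

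The improvement is not limited to smooth predictors. For every square-integrable $\lambda$ that is not a function of the neighbor list alone, some admissible field has $\langle\lambda h_A\rangle>0$ (SM, Sec. II). The Corollary then holds with this $h_A$. This covers graph networks and predictors based on inherent or cage states, although their threshold (10) may be much harder to meet.

The gain cannot be increased by using the same information more cleverly. Given a finite-dimensional space $V$ of corrections, put $e(h)=\sqrt{BQ_s(h)}/\sigma_P$ and

$$G=\sup_{h\in V,\ h\neq\lambda}\frac{\rho-e(h)}{\|\lambda-h\|}. \tag{12}$$

**Theorem 4.** *The functions $\lambda-h$ with $h\in V$ guarantee every correlation below $G$. Conversely, for every order parameter $g$ there is a function $q$ of zero mean and unit variance such that $\langle\lambda q\rangle=\rho$, $|\langle hq\rangle|\le e(h)$ on $V$, and $\langle gq\rangle\le G$. Moreover, $G>\rho$ if and only if $\rho\langle\lambda h\rangle>e(h)$ for some $h\in V$.*

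Thus $G$ is the best correlation that follows from $\rho$ and the bounds (3) on $V$. We do not claim that $q$ is the propensity of a physical liquid.

A solvable example shows that the correction can outperform every function of the original descriptor. Take independent soft and stiff harmonic coordinates $\xi$ and $y$, scaled to unit variance. Let the mobility be $\xi(t)$ and the descriptor be $X=\sqrt c\,\xi+\sqrt{1-c}\,y$. The propensity is proportional to $\xi$. All variables are jointly Gaussian, so no function of $X$, supervised or not, has correlation above $\sqrt c$. A constant field along $y$ gives $h\propto y$ and $\lambda'=\xi$, whose correlation is one.

The same geometry helps explain why time-lagged training works. For $\varepsilon\le\kappa$, the uncorrected correlation obeys

$$\rho\le\kappa\varepsilon+\sqrt{(1-\kappa^2)(1-\varepsilon^2)}. \tag{13}$$

A good order parameter must therefore have small $\kappa$. Its mean-square change over a short lag is $T\Delta t^2\langle|\nabla\lambda|^2\rangle$ to leading order. Apart from $\Theta$, this is proportional to the numerator of $\kappa$ in Eq. (9), so selecting slow variables suppresses that numerator.

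The results extend to the other propensity used in Ref. [8], the absolute displacement. There the thermostatted error bound falls as $s^{-1/4}$. For bond breaking under Brownian dynamics no window is needed, and the bound falls as $t^{-1/2}$ (SM, Sec. VI).

Two limitations should be stated. First, we have not evaluated the constants for a trained network, so we do not claim that condition (10) holds at $T=0.44$ or give a numerical gain there. Since TAE training favors small $\kappa$, its gain may be modest compared with that of noisier descriptors. Second, for strictly Newtonian dynamics we do not prove that $Q_s$ decays. In that case it must be measured on short trajectories.

In summary, a large class of force-based descriptors is provably almost irrelevant to the long-time propensity of a thermostatted glass former. Removing them from an order parameter raises its correlation by an explicit factor once an explicit threshold is passed. The correction uses only snapshots, and it applies to unsupervised and supervised predictors alike.

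---

# Supplementary Material

## I. MODEL AND CONVENTIONS

The system is finite, and all cutoffs are smaller than half the box side. The potential is smooth except where two particles coincide. There $e^{-U/T}$ vanishes faster than any power, so all moments of $F$ are finite. We set $w_j=0$ when $n=0$.

Equation (1) preserves the Gibbs-Maxwell distribution. It also obeys detailed balance with velocity reversal: in equilibrium, $(x(s-u),-v(s-u))$ has the same law as $(x(u),v(u))$ for $0\le u\le s$. Equilibrium velocities are independent of positions, so the conditional average in Eq. (2) is the isoconfigurational average.

Pearson coefficients are population values, pooled over configurations and over particles of one species. Estimating $P$ from finitely many trajectories leaves its covariance with structural functions unchanged. The results therefore also hold for such an estimate, with $\sigma_P$ replaced by its standard deviation.

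## II. FORCE DESCRIPTORS

The basic identity is

$$h_A\,e^{-U/T}=T\,\nabla\cdot\big(Ae^{-U/T}\big). \tag{S1}$$

Integration by parts gives $\langle h_Af\rangle=-T\langle A\cdot\nabla f\rangle$, and in particular $\langle h_A\rangle=0$.

### A. Smooth order parameters

Three continuous derivatives of $\lambda$ suffice. The TAE, a tanh network of Gaussian radial features, qualifies once the negligible tails of its kernels are smoothly cut off near $r=0$ and at half the box side.

Choose a smooth $\chi$ with $0\le\chi\le1$ that vanishes near zero and equals one outside $[-\eta,\eta]$. Set

$$\Theta=\prod_{j\neq i}\chi(r_{ij}-1.4\sigma_{ij}).$$

Then $A=-\Theta\nabla\lambda$ is admissible, and Eq. (S1) gives Eq. (9). Since $\lambda$ is not constant, $\nabla\lambda\neq0$ on an open set. Hence $\langle\Theta|\nabla\lambda|^2\rangle>0$ for sufficiently small $\eta$.

### B. Arbitrary order parameters

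Let $\Omega$ be the set of configurations with no coincident particles and no $r_{ij}=1.4\sigma_{ij}$. Suppose that $\langle\lambda h_A\rangle=0$ for every admissible $A$. Take $A=e^{U/T}Y$, with $Y$ smooth and compactly supported in $\Omega$. Equation (S1) gives $\int\lambda\,\nabla\cdot Y\,dx=0$. Thus $\lambda$ is almost everywhere constant on each connected component of $\Omega$.

A fixed neighbor list confines each other particle to the inside or the outside of a ball around particle $i$. Both regions are connected, and removing the coincidence sets, which have codimension three, preserves connectedness. The components of $\Omega$ are therefore labeled by neighbor lists.

Consequently, if $\lambda$ is not a function of the neighbor list, then $\langle\lambda h_A\rangle\ne0$ for some admissible $A$. Replacing $A$ by $-A$ if necessary makes it positive.

## III. SUPPLEMENTARY NOTE 1: THE SHORT-LAG BOUND

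*Proof of Theorem 1.* Since $h$ depends only on the initial positions,

$$\langle hP\rangle=\frac1s\int_0^s\sum_j\langle h(0)w_j(0)\,b_j(t+u)\rangle\,du .$$

By stationarity we may shift all times in the integrand by $s-u$. Substituting $u'=s-u$ gives

$$\langle hP\rangle=\sum_j\Big\langle\Big[\frac1s\int_0^s h(u')w_j(u')\,du'\Big]\,b_j(t+s)\Big\rangle .$$

The Cauchy-Schwarz inequality, applied jointly to the sum and the average, yields Eq. (3). ∎

Expanding the square expresses $Q_s$ as a bond-weighted autocorrelation:

$$Q_s(h)=\frac2s\int_0^s\Big(1-\frac us\Big)\Big\langle h(0)h(u)\sum_jw_j(0)w_j(u)\Big\rangle du .$$

## IV. SUPPLEMENTARY NOTE 2: THE STATIC BOUND

For a family $g=(g_j)$, write $\|g\|^2=\sum_j\langle|g_j|^2\rangle$. The generator of Eq. (1) is $\mathcal L+\gamma\mathcal O$, where

$$\mathcal L=v\cdot\nabla_x+F\cdot\nabla_v,\qquad \mathcal O=T\nabla_v^2-v\cdot\nabla_v .$$

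### A. Two estimates for time integrals

We use the forward-backward martingale decomposition [14]. Let $g$ be continuously differentiable in $x$ and polynomial in $v$. Velocity reversal changes the sign of $\mathcal L$ and preserves $\mathcal O$. Itô's formula for the forward and reversed trajectories therefore gives

$$g(s)-g(0)=\int_0^s(\mathcal Lg+\gamma\mathcal Og)\,du+M,$$

$$g(0)-g(s)=\int_0^s(-\mathcal Lg+\gamma\mathcal Og)\,du+\tilde M.$$

By the Itô isometry, $\|M\|=\|\tilde M\|=\sqrt{2\gamma Ts}\,\|\nabla_vg\|$. Subtracting and adding the two identities yields

$$\Big\|\int_0^s\mathcal Lg\,du\Big\|\le2\|g\|+\sqrt{2\gamma Ts}\,\|\nabla_vg\|, \tag{S2}$$

$$\gamma\Big\|\int_0^s\mathcal Og\,du\Big\|\le\sqrt{2\gamma Ts}\,\|\nabla_vg\|. \tag{S3}$$

### B. Proof of Theorem 2

Take $g_j=w_j\,v\cdot A$. The weights jump only where $A$ vanishes identically, so $w_jA$ is twice continuously differentiable and $\nabla(w_jA)=w_j\nabla A$. With $S_j=w_jS$,

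$$\mathcal Lg_j=w_jh_A+R_j,\qquad R_j=v^{\mathsf T}S_jv-T\operatorname{tr}S_j. \tag{S4}$$

Gaussian averages over the velocities give

$$\|g\|=\sqrt T K_0,\qquad\|\nabla_vg\|=K_0,\qquad\|R\|=\sqrt2\,TK_1,\qquad\|\nabla_vR\|=2\sqrt T K_1 .$$

Equation (S2) then bounds the first contribution:

$$\frac1s\Big\|\int_0^s\mathcal Lg\,du\Big\|\le\frac{2\sqrt T K_0}{s}+\sqrt{\frac{2\gamma T}{s}}\,K_0 .$$

For the remainder, stationarity gives $s^{-1}\|\int_0^sR\,du\|\le\sqrt2\,TK_1$. Direct differentiation also gives $\mathcal OR_j=-2R_j$. For $\gamma>0$, applying Eq. (S3) to $R$ therefore gives

$$\frac1s\Big\|\int_0^sR\,du\Big\|\le\frac{\sqrt2\,TK_1}{\sqrt{\gamma s}} .$$

We keep the smaller of the two bounds on the remainder. Equation (S4) and the triangle inequality then prove Eq. (5). When $\gamma s\ge1$, the inequality $1/s\le\sqrt{\gamma/s}$ gives the stated constant $C$. ∎

The thermostat is needed only to control $R$, and this term cannot be dropped in general. For an isolated oscillator $y$ with $A=y$ and $w=1$, the time average of $h_A$ tends to $T$ minus the conserved energy.

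## V. SUPPLEMENTARY NOTE 3: SIZE AND OPTIMALITY OF THE GAIN

Let $\hat P=(P-\langle P\rangle)/\sigma_P$ and $\hat h=h/\|h\|$. Theorem 1 states that $|\langle\hat h\hat P\rangle|\le\varepsilon$.

### A. Proof of Theorem 3 and the Corollary

For every $\alpha\ge0$,

$$\operatorname{corr}(\lambda-\alpha\hat h,P)\ge\frac{\rho-\alpha\varepsilon}{\sqrt{1-2\alpha\kappa+\alpha^2}}. \tag{S5}$$

Setting $\alpha=\kappa$ proves Eq. (7). If $\varepsilon\le\rho\kappa/2$, the numerator is at least $\rho(1-\kappa^2/2)$, which exceeds $\rho\sqrt{1-\kappa^2}$.

If $\varepsilon<\rho\kappa$, choose $\alpha=(\rho\kappa-\varepsilon)/(\rho-\kappa\varepsilon)$. Put

$$Z=\rho^2-2\rho\kappa\varepsilon+\varepsilon^2=\rho^2(1-\kappa^2)+(\rho\kappa-\varepsilon)^2 .$$

The numerator of Eq. (S5) becomes $Z/(\rho-\kappa\varepsilon)$, and its denominator becomes $\sqrt{(1-\kappa^2)Z}/(\rho-\kappa\varepsilon)$. Their ratio is Eq. (8). ∎

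For the Corollary, Theorem 2 gives

$$\frac{\varepsilon}{\rho}=\frac{\sqrt{BQ_s(h)}}{\|h\|\langle\lambda P\rangle}\le\frac{C\sqrt B}{\|h\|\langle\lambda P\rangle\sqrt s}.$$

Condition (10) thus implies $\varepsilon\le\rho\kappa/2$. It also excludes $\kappa=1$, because $\lambda=\hat h$ would force $\rho\le\varepsilon$. Equation (11) follows from Eq. (7). For Newtonian dynamics, use the equality above without the final estimate. ∎

To prove Eq. (13), write $\lambda=\kappa\hat h+\sqrt{1-\kappa^2}\,f$, where $f$ has unit norm and is orthogonal to $\hat h$. With $z=\langle\hat h\hat P\rangle$, Bessel's inequality gives

$$\rho\le\kappa z+\sqrt{(1-\kappa^2)(1-z^2)}.$$

The right side increases with $z$ for $z\le\kappa$, and $z\le\varepsilon\le\kappa$.

### B. Proof of Theorem 4

Theorem 1 gives $\langle(\lambda-h)\hat P\rangle\ge\rho-e(h)$. This proves the first assertion. It also shows that $\rho\le G\le1$, the lower bound coming from $h=0$.

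The function $e$ is a seminorm on $V$. On the space of square-integrable zero-mean functions, define the seminorm

$$\pi(f)=\inf_{h\in V}\big[G\|f-h\|+e(h)\big].$$

The definition of $G$ gives $\pi(\lambda)\ge\rho$. The case $h=\lambda\in V$ is covered because Theorem 1 gives $e(\lambda)\ge\rho$.

By the Hahn-Banach and Riesz theorems, there is a zero-mean $q_0$ with $\langle\lambda q_0\rangle=\rho$ and $|\langle fq_0\rangle|\le\pi(f)$ for all $f$. Since $\pi(f)\le G\|f\|$, we have $\|q_0\|\le G$. Since $\pi(h)\le e(h)$, we have $|\langle hq_0\rangle|\le e(h)$ on $V$.

The function space is infinite-dimensional. We may therefore add to $q_0$ a zero-mean function orthogonal to $q_0$, $\lambda$, $g$, and $V$, scaled so that the sum $q$ has unit norm. All constraints are preserved, and $\langle gq\rangle=\langle gq_0\rangle\le G$.

Finally, suppose that $\rho\langle\lambda h\rangle\le e(h)$ throughout $V$. Then

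$$\rho-e(h)\le\rho\,\langle\lambda(\lambda-h)\rangle\le\rho\|\lambda-h\|,$$

so $G=\rho$. If instead some $h$ violates this inequality, then $\varepsilon<\rho\kappa$ and $\kappa<1$ for that $h$, and Eq. (8) gives $G>\rho$. ∎

## VI. SUPPLEMENTARY NOTE 4: OTHER PROPENSITIES AND DYNAMICS

Theorem 3 uses only a bound on the covariance between $h$ and the target. It is therefore enough to supply that bound in each case.

### A. Absolute displacement

Let $D$ be the window average of $\langle|\Delta\mathbf r_i|\mid x(0)\rangle$. Now take any twice continuously differentiable $A$ whose component on particle $i$ vanishes. For a smooth translation-invariant $\lambda$, one may use $-\nabla\lambda$ with that component set to zero. Then

$$\langle\lambda h_A\rangle=T\sum_{j\ne i}\langle|\nabla_j\lambda|^2\rangle>0 .$$

For a wave vector $\mathbf k$, append a phase $\theta$ with $\dot\theta=\mathbf k\cdot\mathbf v_i$, initially uniform on the circle and independent of everything else. The enlarged process is stationary and has the same reversal symmetry. Choose $w=b=(\cos\theta,\sin\theta)$. The mobility is then $\cos(\mathbf k\cdot\Delta\mathbf r_i)$, and Theorem 1 applies with $B=1$. Denote the corresponding windowed propensity by $P_{\mathbf k}$.

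Equation (S4) still holds, with

$$S_j=w_jS+(\partial_\theta w_j)\operatorname{sym}(\tilde k\otimes A),$$

where $\tilde k$ is $\mathbf k$ placed in the coordinates of particle $i$. The extra term is traceless because $\tilde k\cdot A=0$. Since $\sum_jw_j\partial_\theta w_j=0$,

$$K_0^2=\langle|A|^2\rangle,\qquad K_1^2=\sum_j\langle|S_j|^2\rangle=\langle|S|^2\rangle+\tfrac12k^2K_0^2 .$$

For $\gamma s\ge1$, the proof of Theorem 2 gives

$$|\langle h_AP_{\mathbf k}\rangle|\le\frac{C_0+C_1k}{\sqrt s},$$

where $C_0$ is the value of $C$ at $k=0$ and $C_1=TK_0/\sqrt\gamma$.

For $d\ge0$ we have the representation

$$d=\frac4\pi\int_0^\infty\Big(1-\frac{\sin kd}{kd}\Big)\frac{dk}{k^2}.$$

With $d=|\Delta\mathbf r_i|$, the quotient $\sin(kd)/(kd)$ is the average of $\cos(\mathbf k\cdot\Delta\mathbf r_i)$ over the directions of $\mathbf k$. Its modulus is at most one, and it differs from one by at most $k^2d^2/6$. Let $m$ be the largest value of $\langle|\Delta\mathbf r_i|^4\rangle^{1/2}$ in the window. Using $\langle h_A\rangle=0$, we obtain

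$$|\langle h_AD\rangle|\le\frac4\pi\int_0^\infty\min\Big\{\frac{\|h_A\|\,mk^2}{6},\ \frac{C_0+C_1k}{\sqrt s},\ \|h_A\|\Big\}\frac{dk}{k^2}. \tag{S6}$$

For $s\ge1$, split the integral at $k=s^{-1/4}$ and $k=s^{1/2}$, and use the three entries in turn:

$$|\langle h_AD\rangle|\le\frac4\pi\left[\frac{\|h_A\|m/6+C_0}{s^{1/4}}+\frac{\tfrac34C_1\ln s+\|h_A\|}{s^{1/2}}\right].$$

This is of order $s^{-1/4}$ as long as displacements in the window are of the order of a particle diameter. For Newtonian dynamics, replace the middle entry of Eq. (S6) by the direction average of $\sqrt{Q_s(h_A)}$, computed with the weights above.

### B. Brownian dynamics

Consider $dx=F\,dt/\gamma+\sqrt{2T/\gamma}\,dW$ and the bond-breaking propensity. The generator $-H$ is self-adjoint, with Dirichlet form $(T/\gamma)\langle|\nabla f|^2\rangle$. Put $f_j=e^{-tH}b_j$, so that $p(t)=\sum_jw_jf_j$. The spectral theorem and the bound $\omega e^{-2\omega t}\le1/(2et)$ for $\omega\ge0$ give

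$$\frac T\gamma\sum_j\langle|\nabla f_j|^2\rangle\le\frac{B}{2et}.$$

For admissible $A$ we have $w_jh_A=h_{w_jA}$. Equation (S1) and the Cauchy-Schwarz inequality then yield

$$|\langle h_A\,p(t)\rangle|=T\Big|\sum_j\langle w_jA\cdot\nabla f_j\rangle\Big|\le K_0\sqrt{\frac{\gamma TB}{2et}} .$$

Theorem 3 therefore applies at each individual time, with no window average.
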